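\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mloc}{M_{\rm loc}}
\newcommand{\mlocn}[1]{M_{\rm loc}^{[#1]}}
\newcommand{\Owk}{\Omega^\Delta_{\rm wk}}

\title[Injective Envelopes and Local Multiplier Algebras]{Injective Envelopes and Local Multiplier Algebras of Spatial Continuous Trace C$^*$-algebras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Argerami, Farenick and Massey identified the injective envelope of the C$^*$-algebra $A$ of a continuous Hilbert bundle over any locally compact Hausdorff space, and proved that it equals the second-order local multiplier algebra of $A$. We give a short proof of both results, based on an elementary approximation lemma and a conditional expectation between abelian C$^*$-algebras.
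\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

All the iterated local multiplier algebras of a C$^*$-algebra $A$ lie inside its injective envelope $I(A)$ \cite{FP}. It is natural to ask what $I(A)$ is and whether the iteration reaches it. Somerset \cite{Somerset} showed that two steps suffice when $A$ is separable and postliminal; see also \cite{AM11}. Argerami, Farenick and Massey answered both questions, with no countability assumption, for the algebra $A$ that Fell \cite{Fell} attached to a continuous Hilbert bundle over a locally compact Hausdorff space $T$. Their result \cite[Theorems 6.6 and 6.7]{AFM2} is that
\[
I(A)\;=\;B(\Owk)\;=\;\mlocn{2}(A)\,,
\]
where $\Owk$ is a module of weakly continuous vector fields on a Stonean space $\Delta$ built from $T$. We prove these equalities anew, in the same generality and with the same embedding of $A$ (Theorems \ref{envelope} and \ref{second}).

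The original proof occupies two papers. The first \cite{AFM1} treats Stonean base spaces, using Kaplansky's theory of AW$^*$-modules and the injectivity of type I AW$^*$-algebras. The second \cite{AFM2} builds a bundle and a C$^*$-algebra for every essential ideal of $A$, computes the direct limits of both systems, and embeds the limit algebra in $\mloc(A)$ by describing multipliers as strictly continuous fields. None of these steps is needed here, and no result of either paper is assumed. We show that a weakly continuous field on $\Delta$ is uniformly close, over a dense open subset of $T$, to a continuous field on that subset (Lemma \ref{approx}). It follows that any conditional expectation $\ell^\infty(\Delta)\to C(\Delta)$ induces an orthogonal projection of the bounded vector fields onto the weakly continuous ones. This projection makes $B(\Owk)$ a retract of a product of algebras $B(H)$, hence injective, and it also produces the required local multipliers. Beyond textbook material, we use only the injectivity of $C(\Delta)$ and the description of $\mloc$ inside the injective envelope of an arbitrary C$^*$-algebra.

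Several ideas come from earlier work. The plan of finding an essential ideal of $\mloc(A)$ by patching over a maximal disjoint family goes back to \cite{Somerset} and is also used in \cite{AM11}; the choice of $K(\Owk)$ as that ideal is from \cite{AFM1,AFM2}. Lemma \ref{approx} is a counterpart over $T$ of \cite[Proposition 4.4]{AFM1}, and is a Hilbert space version of the generic norm continuity of weakly continuous maps (compare \cite{Namioka}). The recovery of fields from their coefficients, and the use of rank-one compressions to prove rigidity, are adapted from \cite[\S\S2--3]{AFM1}. For a trivial bundle $B(\Owk)$ is one of Hamana's monotone complete tensor products \cite{Hamana82}, and our proof of injectivity is in the spirit of that work.

Section \ref{S:prelim} fixes the notation and lists the facts that we quote. Section \ref{S:proj} contains the approximation lemma and constructs the projection. The main theorems, followed by two consequences, are proved in Section \ref{S:main}.

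%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

Ideals are closed and two-sided, homomorphisms preserve the involution, and inner products are linear in the first variable. We write ucp for ``unital completely positive''.

\subsubsection*{Injective envelopes and local multiplier algebras}

We use the following standard facts \cite{Paulsen}. Every product $\prod_s B(H_s)$ is injective, by Arveson's extension theorem, and hence so is every C$^*$-algebra whose identity map factors through such a product by ucp maps. A ucp map that fixes a C$^*$-subalgebra pointwise is a bimodule map over that subalgebra. An injective C$^*$-algebra $C$ containing $D$ (unitally, if $D$ is unital) is the \emph{injective envelope} $I(D)$ exactly when the inclusion is \emph{rigid}, that is, when the identity is the only ucp map $C\to C$ fixing $D$ pointwise \cite{Hamana79}. Thus $I(D)$ is also the injective envelope of every C$^*$-algebra between $D$ and $I(D)$.

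The \emph{local multiplier algebra} $\mloc(D)$ is the direct limit of the multiplier algebras of the essential ideals of $D$. Say that $x$ \emph{idealises} $J$ if $xJ+Jx\subset J$. For every C$^*$-algebra $D$ there is a canonical identification
\begin{equation}\label{e:FP}
\mloc(D)\;=\;\overline{\{x\in I(D)\,:\,x\text{ idealises an essential ideal of }D\}}\,;
\end{equation}
see \cite[Corollary 4.3]{FP} and \cite[\S4.3]{AM08}. The iterates $\mlocn{1}(D)=\mloc(D)$ and $\mlocn{k+1}(D)=\mloc(\mlocn{k}(D))$ therefore form an increasing chain in $I(D)$.

\subsubsection*{C$^*$-modules}

For a Hilbert C$^*$-module $E$ over an abelian C$^*$-algebra, $B(E)$ is the C$^*$-algebra of adjointable operators. The closed span $K(E)$ of the operators $\Theta_{\xi,\eta}=\langle\,\cdot\,,\eta\rangle\,\xi$ is an essential ideal of $B(E)$ \cite{Lance}.

\subsubsection*{Hilbert bundles and their C$^*$-algebras}

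For vector fields $\xi,\eta$ over any base space, $[\xi,\eta]$ denotes the function $t\mapsto\langle\xi(t),\eta(t)\rangle$. We put $|\xi|=[\xi,\xi]^{1/2}$ and $\|\xi\|=\sup|\xi|$.

Fix a locally compact Hausdorff space $T$ and a \emph{continuous Hilbert bundle} $(T,\{H_t\}_{t\in T},\Omega)$. This means that $\Omega$ is a $C(T)$-module of vector fields, closed under local uniform limits, with $|\omega|$ continuous for each $\omega\in\Omega$ and $H_t=\{\omega(t):\omega\in\Omega\}$ for each $t$. The fibres are nonzero, as is implicit in \cite{AFM2}; deleting zero fibres would not change the algebra below. Let $\Omega_b$ and $\Omega_0$ consist of the $\omega\in\Omega$ with $|\omega|$ in $C_b(T)$ and $C_0(T)$, respectively.

The \emph{spatial continuous trace C$^*$-algebra} $A$ of the bundle \cite{Fell} consists of the operator fields $a$ such that
\begin{enumerate}
\item[(a)] $t\mapsto\|a(t)\|$ is in $C_0(T)$, and $[a\omega,\nu]$ is continuous for all $\omega,\nu\in\Omega$;
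\item[(b)] for each $t_0\in T$ and $\varepsilon>0$ there are finitely many fields in $\Omega$, linearly independent at each $t$ near $t_0$, such that the projections $p_t$ onto their span satisfy $\|a(t)-p_ta(t)p_t\|<\varepsilon$ near $t_0$.
\end{enumerate}
The following description is well known (compare \cite[Lemma 5.1]{AFM2}).

\begin{lemma}\label{span}
$A$ is the closed span of the fields $\Theta_{\omega,\nu}=[\,\cdot\,,\nu]\,\omega$ with $\omega,\nu\in\Omega_0$.
\end{lemma}

\begin{proof}
The field $\Theta_{\omega,\omega}$ satisfies (a) and (b): in (b), use $\omega$ if $\omega(t_0)\neq0$, and any field that is nonzero at $t_0$ otherwise. By polarisation, $\Theta_{\omega,\nu}\in A$.

Conversely, let $a\in A$ and $\varepsilon>0$. After Gram--Schmidt and a cut-off, the fields in (b) become fields $e_j\in\Omega_0$ that are orthonormal near $t_0$. Then $\sum_{j,k}[ae_k,e_j]\,\Theta_{e_j,e_k}$ lies in the span and is within $\varepsilon$ of $a$ near $t_0$. Patching finitely many such sums, with a partition of unity for the compact set $\{t:\|a(t)\|\geq\varepsilon\}$, gives an element of the span within $\varepsilon$ of $a$.
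\end{proof}

\subsubsection*{The space $\Delta$}

Let $\Delta=\varprojlim\beta U$, where $U$ runs over the dense open subsets of $T$. Write $\Phi_U:\Delta\to\beta U$ for the canonical surjections, and put $\Phi=\Phi_T$. The algebra $C(\Delta)=\varinjlim C_b(U)=\mloc(C_0(T))$ is injective, as is the local multiplier algebra of any abelian C$^*$-algebra \cite[Theorem 4.5]{FP}.

\begin{lemma}\label{irred}
Every nonempty open $O\subset\Delta$ contains $\Phi^{-1}(V)$ for some nonempty open $V\subset T$. Hence dense subsets of $T$ have dense preimages under $\Phi$.
\end{lemma}

\begin{proof}
We have $O\supset\Phi_U^{-1}(G)$ for some $U$ and some nonempty open $G\subset\beta U$. Put $V=G\cap U$. If the canonical map $\beta U\to\beta T$ sends $r$ to $t\in U$, then a net in $U$ converging to $r$ also converges to $t$, so $r=t$. Thus $\Phi^{-1}(V)=\Phi_U^{-1}(V)\subset O$. The last assertion follows because $\Phi$ is onto.
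\end{proof}

\subsubsection*{Vector fields on $\Delta$}

For $f\in C_b(T)$, let $\hat f\in C(\Delta)$ be the extension of $f$ to $\beta T$ composed with $\Phi$. For $s\in\Delta$, let $H_s^\Delta$ be the Hausdorff completion of $\Omega_b$ for the semi-inner product $(\omega,\nu)\mapsto\widehat{[\omega,\nu]}(s)$, and let $\hat\omega(s)$ be the class of $\omega$. Then $[\hat\omega,\hat\nu]$ is continuous, and $\widehat{f\omega}=\hat f\hat\omega$. If $\Phi(s)=t\in T$, we identify $H_s^\Delta$ with $H_t$ through $\hat\omega(s)=\omega(t)$. If $\Phi(s)\notin T$, then $\hat\omega(s)=0$ for all $\omega\in\Omega_0$.

Let $\Omega^\Delta$ be the set of local uniform limits of the fields $\hat\omega$. This is the bundle so named in \cite{AFM2}. Indeed, the fibres over each $\beta U$ are defined there as the same completions of $\Omega_b$, the connecting maps send the class of $\omega$ to the class of $\omega$, and the sections are obtained from these classes by local uniform limits.

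Let $F$ be the Banach $C(\Delta)$-module of all bounded vector fields with fibres $H_s^\Delta$. The \emph{weakly continuous} fields form the closed submodule
\[
E\;=\;\Owk\;=\;\{\xi\in F\,:\,[\xi,\hat\omega]\in C(\Delta)\text{ for all }\omega\in\Omega_b\}\,.
\]
It is equivalent to require that $[\xi,\eta]$ be continuous for all $\eta\in\Omega^\Delta$, in which case boundedness is automatic by the uniform boundedness principle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Projection onto the Weakly Continuous Fields}\label{S:proj}

\begin{lemma}\label{approx}
Let $\xi\in E$ and $\varepsilon>0$. There are pairwise disjoint open sets $V_i\subset T$ with dense union, and fields $\omega_i\in\Omega_0$, such that $|\xi-\hat\omega_i|<\varepsilon$ on $\Phi^{-1}(V_i)$.
\end{lemma}

\begin{proof}
Call a nonempty open set $V\subset T$ \emph{good} if $|\xi-\hat\omega|<\varepsilon$ on $\Phi^{-1}(V)$ for some $\omega\in\Omega_0$. It suffices to show that every nonempty open $U\subset T$ contains a good set, for then a maximal disjoint family of good sets has dense union.

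Let $m$ be the supremum of $|\xi|^2$ on $\Phi^{-1}(U)$. Choose $s\in\Phi^{-1}(U)$ with $\|\xi(s)\|^2>m-\varepsilon^2$. As $\Phi(s)\in T$, there is $\omega\in\Omega_0$ with $\hat\omega(s)=\xi(s)$. On $\Phi^{-1}(U)$,
\[
|\xi-\hat\omega|^2\;\leq\;m-2\,\mathrm{Re}\,[\xi,\hat\omega]+|\hat\omega|^2\,.
\]
The right side is continuous, and its value at $s$ is $m-\|\xi(s)\|^2<\varepsilon^2$. So $|\xi-\hat\omega|<\varepsilon$ on a nonempty open subset of $\Phi^{-1}(U)$. Lemma \ref{irred} now gives a good set $V$ with $\Phi^{-1}(V)\subset\Phi^{-1}(U)$, that is, $V\subset U$.
\end{proof}

Since $C(\Delta)$ is injective, its identity map extends to a ucp map $P:\ell^\infty(\Delta)\to C(\Delta)$, which is $C(\Delta)$-linear. For every open $O\subset\Delta$ and constant $c$,
\begin{equation}\label{e:local}
|f|\leq c\ \text{ on }O\quad\Longrightarrow\quad|Pf|\leq c\ \text{ on }O\,.
\end{equation}
Indeed, for $s\in O$ we have $Pf(s)=P(gf)(s)$, where $g:\Delta\to[0,1]$ is continuous, equals $1$ at $s$, and vanishes off $O$. Applying \eqref{e:local} to $f-f(s)$ shows that $Pf(s)=f(s)$ whenever $f$ is continuous at $s$. Define a $C(\Delta)$-valued semi-inner product on $F$ by
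\[
\langle\zeta,\eta\rangle\;=\;P[\zeta,\eta]\,.
\]

\begin{proposition}\label{proj}
With this form, the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] $E$ is a Hilbert C$^*$-module over $C(\Delta)$ whose norm is the supremum norm. For $\xi,\eta\in E$, the functions $\langle\xi,\eta\rangle$ and $[\xi,\eta]$ agree off a meagre set.
\item[{\rm(ii)}] There is a contractive $C(\Delta)$-linear projection $R$ of $F$ onto $E$ such that $\langle R\zeta,\xi\rangle=\langle\zeta,\xi\rangle$ for all $\zeta\in F$ and $\xi\in E$.
\item[{\rm(iii)}] If $b\in B(E)$ and $\langle b\hat\omega,\hat\omega\rangle=0$ for all $\omega\in\Omega_0$, then $b=0$.
\end{enumerate}
\end{proposition}

By Baire's theorem, the second assertion of (i) determines the inner product on $E$. So $E$ is the Hilbert module $\Owk$ of \cite{AFM2}.

\begin{proof}
For $\zeta\in F$ and $\omega\in\Omega_b$, the Cauchy--Schwarz inequality at each point of $\Delta$ gives $|\langle\zeta,\hat\omega\rangle|^2\leq\langle\zeta,\zeta\rangle\,|\hat\omega|^2$. By the Riesz theorem in each fibre, there is a unique vector field $R\zeta$ with $[R\zeta,\hat\omega]=\langle\zeta,\hat\omega\rangle$ for all $\omega\in\Omega_b$, and
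\begin{equation}\label{e:norm}
|R\zeta|^2\;\leq\;\langle\zeta,\zeta\rangle\;\leq\;\|\zeta\|^2\,.
\end{equation}
Thus $R$ is a $C(\Delta)$-linear contraction of $F$ into $E$. It fixes $E$ because $P$ fixes continuous functions. So \eqref{e:norm} gives $\|\langle\xi,\xi\rangle\|=\|\xi\|^2$ for $\xi\in E$, and $E$ is a Hilbert C$^*$-module.

Let $\xi\in E$ and $\varepsilon>0$, and take $V_i$ and $\omega_i$ from Lemma \ref{approx}. The open set $O_\varepsilon=\bigcup_i\Phi^{-1}(V_i)$ is dense, and $|\xi|$ has oscillation at most $2\varepsilon$ at each of its points. Hence $[\xi,\xi]$ is continuous, and so equals $\langle\xi,\xi\rangle$, at each point of $\bigcap_nO_{1/n}$. Polarisation completes the proof of (i).

Suppose that $\zeta\in F$ satisfies $\langle\zeta,\hat\omega\rangle=0$ for all $\omega\in\Omega_0$. By \eqref{e:local}, we have $|\langle\zeta,\xi\rangle|=|\langle\zeta,\xi-\hat\omega_i\rangle|\leq\varepsilon\|\zeta\|$ on $\Phi^{-1}(V_i)$. By density, $|\langle\zeta,\xi\rangle|\leq\varepsilon\|\zeta\|$ everywhere. As $\xi$ and $\varepsilon$ were arbitrary,
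\begin{equation}\label{e:perp}
\langle\zeta,\hat\omega\rangle=0\ \text{ for all }\omega\in\Omega_0
\quad\Longrightarrow\quad
\langle\zeta,\xi\rangle=0\ \text{ for all }\xi\in E\,.
\end{equation}
Applying this to fields of the form $\zeta-R\zeta$ proves (ii). In (iii), polarisation and \eqref{e:perp} give $b\hat\omega=0$ for all $\omega\in\Omega_0$. Then \eqref{e:perp} applies to every vector in the range of $b^*$, so $b^*=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{S:main}

\subsection{The injective envelope}

\begin{proposition}\label{injective}
The C$^*$-algebra $B(E)$ is injective.
\end{proposition}

\begin{proof}
The algebra $W=\prod_{s\in\Delta}B(H_s^\Delta)$ acts pointwise on $F$. For $x\in W$ and $\xi\in E$, put $\Psi(x)\xi=R(x\xi)$. In the other direction, if $b\in B(E)$ and $\omega\in\Omega_b$, then \eqref{e:norm} gives
$|b\hat\omega|^2\leq\langle b\hat\omega,b\hat\omega\rangle\leq\|b\|^2|\hat\omega|^2$.
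So there is a unique $\Lambda(b)\in W$ with $\Lambda(b)\hat\omega=b\hat\omega$ for all $\omega\in\Omega_b$. For $\xi,\eta\in E$ and $\omega,\nu\in\Omega_b$,
\[
\langle\Psi(x)\xi,\eta\rangle\;=\;P[x\xi,\eta]
\qquad\text{and}\qquad
[\Lambda(b)\hat\omega,\hat\nu]\;=\;\langle b\hat\omega,\hat\nu\rangle\,.
\]
The first identity shows that $\Psi(x)$ has adjoint $\Psi(x^*)$. A matrix $(y_{jk})$ of operators on a Hilbert space or module is positive exactly when $\sum_{j,k}\langle y_{jk}\xi_k,\xi_j\rangle\geq0$ for all $\xi_j$ in a dense subspace. So the two identities show that $\Psi:W\to B(E)$ and $\Lambda:B(E)\to W$ are ucp. Finally, $\Psi(\Lambda(b))\hat\omega=R(b\hat\omega)=b\hat\omega$, so $\Psi\circ\Lambda={\rm id}$ by Proposition \ref{proj}(iii).
\end{proof}

For $a\in A$ and $\xi\in E$, define
\[
(\pi(a)\xi)(s)\;=\;
\begin{cases}
a(\Phi(s))\,\xi(s)&\text{if }\Phi(s)\in T,\\
0&\text{otherwise.}
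\end{cases}
\]
Then $\|\pi(a)\xi\|\leq\|a\|\,\|\xi\|$, and $\pi(\Theta_{\omega,\nu})=\Theta_{\hat\omega,\hat\nu}$ for $\omega,\nu\in\Omega_0$. By Lemma \ref{span}, $\pi$ is a homomorphism of $A$ into $B(E)$. It is one-to-one because $\Phi$ is onto. If $A$ is unital, then $T$ is compact and $\pi$ is unital. This is the embedding denoted by $\alpha\circ\beta$ in \cite{AFM2}.

\begin{theorem}\label{envelope}
The algebra $B(\Owk)$, with the embedding $\pi$, is an injective envelope of $A$.
\end{theorem}

\begin{proof}
Only rigidity remains to be proved. Let $\phi:B(E)\to B(E)$ be a ucp map fixing $\pi(A)$ pointwise. Take $b=b^*\in B(E)$ and $\omega\in\Omega_0$, and consider the real continuous functions
\[
g\;=\;\langle b\hat\omega,\hat\omega\rangle\,,\qquad h\;=\;\langle\phi(b)\hat\omega,\hat\omega\rangle\,.
\]
Suppose that $g<h$ at some point. By Lemma \ref{irred}, there are $c\in\mathbb R$ and a nonempty open $V\subset T$ with $g<c<h$ on $\Phi^{-1}(V)$. Choose a nonzero $\nu\in\Omega_0$ vanishing off $V$, so that $\hat\nu$ is nonzero and vanishes off $\Phi^{-1}(V)$. The operators $a=\Theta_{\hat\omega,\hat\nu}$ and $\theta=\Theta_{\hat\nu,\hat\nu}$ lie in $\pi(A)$, and $a^*ba=g\theta\leq c\theta$. Therefore
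\[
h\theta\;=\;a^*\phi(b)a\;=\;\phi(a^*ba)\;\leq\;\phi(c\theta)\;=\;c\theta\,.
\]
Testing on $\hat\nu$ gives $h|\hat\nu|^4\leq c|\hat\nu|^4$, a contradiction. So $h\leq g$, and replacing $b$ by $-b$ gives $h=g$. By Proposition \ref{proj}(iii), $\phi(b)=b$.
\end{proof}

From now on we identify $A$ with $\pi(A)$ and $I(A)$ with $B(E)$.

\subsection{The iterated local multiplier algebras}

\begin{theorem}\label{second}
We have $K(\Owk)\subset\mloc(A)$, and $\mlocn{k}(A)=I(A)$ for every $k\geq2$.
\end{theorem}

\begin{proof}
Let $\xi\in E$ and $\varepsilon>0$, and take $V_i$ and $\omega_i$ from Lemma \ref{approx}. Let $\zeta$ be the field equal to $\hat\omega_i$ on each $\Phi^{-1}(V_i)$ and to $\xi$ elsewhere. Then $\|\zeta-\xi\|\leq\varepsilon$, so $\eta=R\zeta\in E$ satisfies $\|\eta-\xi\|\leq\varepsilon$.

Let $J$ be the closed span of the elements $fa$, where $a\in A$ and $f\in C_0(V_i)$ for some $i$. It is an ideal of $A$, and it is essential because $\bigcup_iV_i$ is dense. For $f\in C_0(V_i)$ we have $\hat f\eta=R(\hat f\zeta)=\hat f\hat\omega_i$, and the same holds for $\bar f$. Hence
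\[
\Theta_{\eta,\eta}\,(fa)\;=\;\hat f\,\Theta_{\eta,\eta}\,a\;=\;\hat f\,\Theta_{\hat\omega_i,\hat\omega_i}\,a\;=\;f\,\Theta_{\omega_i,\omega_i}\,a\;\in\;J\,.
\]
So the selfadjoint operator $\Theta_{\eta,\eta}$ idealises $J$, and lies in $\mloc(A)$ by \eqref{e:FP}. Letting $\varepsilon\to0$ gives $\Theta_{\xi,\xi}\in\mloc(A)$, and polarisation gives $K(E)\subset\mloc(A)$.

Thus $K(E)$ is an essential ideal of $\mloc(A)$, and it is idealised by every element of $B(E)=I(\mloc(A))$. By \eqref{e:FP} again, $\mlocn{2}(A)=B(E)$. The higher iterates lie between $\mlocn{2}(A)$ and $I(A)=B(E)$.
\end{proof}

\subsection{Two consequences}

The chain of inclusions in \cite[Theorem 6.9]{AFM2} can also be read off inside $B(E)$. Restriction to $\Omega^\Delta$, which is faithful by Proposition \ref{proj}(iii), identifies the closed span of $\{\Theta_{\xi,\eta}:\xi,\eta\in\Omega^\Delta\}\subset B(E)$ with $K(\Omega^\Delta)$.

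\begin{corollary}
Inside $B(\Owk)$,
\[
A\subset K(\Omega^\Delta)\subset\mloc(A)\subset\mloc(K(\Omega^\Delta))\subset\mlocn{2}(A)=\mlocn{2}(K(\Omega^\Delta))\,.
\]
\end{corollary}

\begin{proof}
Put $D=K(\Omega^\Delta)$. Then $A\subset D\subset K(E)\subset\mloc(A)$, so $I(D)=B(E)$. Let $J$ be an essential ideal of $A$, and let $J'\subset D$ be the closed span of $C(\Delta)J$. By partitions of unity, $D$ is the closed span of the operators $g\,\Theta_{\hat\omega,\hat\nu}$ with $g\in C(\Delta)$ and $\omega,\nu\in\Omega_b$. Each such $\Theta_{\hat\omega,\hat\nu}$ idealises $A$, by Lemma \ref{span}, and hence idealises $J=AJ=JA$. So $J'$ is an ideal of $D$.

The ideal $\{a(t):a\in J\}$ of $K(H_t)$ is nonzero, and thus equals $K(H_t)$, for a dense set of $t$. If $b\in B(E)$ and $Jb=0$, each field $b\xi$ therefore vanishes on a dense subset of $\Delta$, and so everywhere by weak continuity. Hence $J'$ is essential. An operator that idealises $J$ also idealises $J'$, so $\mloc(A)\subset\mloc(D)$ by \eqref{e:FP}. In particular $K(E)\subset\mloc(D)$, and $\mlocn{2}(D)=B(E)$ follows as in Theorem \ref{second}.
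\end{proof}

Finally, a routine reduction removes separability from Somerset's theorem. It covers, in particular, $C_0(T)\otimes\mathbb K$ and all continuous trace algebras.

\begin{corollary}
If a C$^*$-algebra $D$ has an essential postliminal ideal, then $\mlocn{2}(D)=I(D)$.
\end{corollary}

\begin{proof}
Every nonzero ideal of $D$ contains a nonzero $d\geq0$ with $dDd$ abelian \cite[\S\S6.1--6.2]{Pedersen}. Take a maximal family $\{d_i\}$ of such elements with $d_iDd_j=0$ for $i\neq j$, and let $L$ be the closed left ideal that they generate. The closed span of $L^*L$ is an abelian algebra $C_0(T)$. The closed span $J$ of $LL^*$ is an ideal of $D$, essential by maximality. With $\langle x,y\rangle=y^*x$, the space $L$ is a full Hilbert $C_0(T)$-module, and $K(L)\cong J$. Every such module is isomorphic to $\Omega_0$ for a continuous Hilbert bundle over $T$ \cite{DG}, so $J$ is a spatial continuous trace algebra by Lemma \ref{span}. Since $\mloc(D)=\mloc(J)$, Theorem \ref{second} shows that $\mlocn{2}(D)$ is injective. As it lies between $D$ and $I(D)$, it equals $I(D)$.
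\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
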